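\documentclass[reqno,11pt]{amsart}
\usepackage{amsmath,amsthm,amssymb,enumerate}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\kk}{\Bbbk}
\newcommand{\A}{\mathcal{A}}
\newcommand{\B}{\mathcal{B}}
\newcommand{\C}{\mathcal{C}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\E}{\mathcal{E}}
\newcommand{\F}{\mathcal{F}}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\Ch}{Ch}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{example}[thm]{Example}

\title[Integral and smallest bases]{Integral and Smallest Bases for the Homology of the Boolean Complex}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We lift the derangement basis of Ragnarsson and Tenner, for the mod $2$ homology of the boolean complex of a graph, to the integers. We also construct a second derangement basis, made of explicit spheres that assemble into a homotopy equivalence. Both are instances of a basis theorem for arbitrary real hyperplane arrangements. It follows that the number of indexing derangements with $k$ cycles does not depend on the ordering of the vertices.

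We then look for bases that use as few cells as possible. Products of commutators supply such a basis, for a graph and all its induced subgraphs, exactly when the graph has no induced cycle of even length. For chordal graphs we write down a smallest basis explicitly, over the integers.
\end{abstract}

\maketitle

\section{Introduction}

In \cite{RT1}, Ragnarsson and Tenner attached a cell complex $\Delta(G)$ to a finite simple graph $G$. Its cells are the boolean elements of a Coxeter group with unlabeled Coxeter graph $G$. When $G$ has $n$ vertices, they obtained a homotopy equivalence
\begin{equation}\label{eq:wedge}
|\Delta(G)|\simeq\bigvee_{i=1}^{\beta(G)}S^{n-1}.
\end{equation}
Jonsson and Welker \cite{JW} proved that $\Delta(G)$ is shellable, extending work of Farmer \cite{Fa} and Bj\"orner--Wachs \cite{BW} on the complex of injective words $\Delta(K_n)$. The main theorem of \cite{RT2} gives a basis for the homology of $\Delta(G)$ with coefficients in $\mathbb F_2$, indexed by a set $\D(G)$ of derangements.

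More is known for complete graphs. Miller and Wilson \cite{MW} gave an integral basis for the homology of $\Delta(K_n)$, consisting of products of Lie polynomials. Such bases go back, in the language of proper polynomials, to Specht \cite{Sp}. Hanlon and Hersh \cite{HH} split the same homology, in characteristic zero, into pieces whose dimensions count derangements by their number of cycles. Recently Elizalde, Hanlon and Hersh \cite{EHH} found bases for certain pattern-avoiding subcomplexes of $\Delta(K_n)$.

In this paper we first prove an integral basis theorem for every graph, and more generally for every real hyperplane arrangement in a convex open set (Theorem~\ref{thm:flags}). The basis elements are the flag chains of Varchenko and Gelfand \cite{VG}, whose filtration was extended to convex open sets in \cite{DPW}. One choice of flags lifts the basis of \cite{RT2} to $\Z$ (Theorem~\ref{thm:integral}). Another gives explicit maps of spheres that realize \eqref{eq:wedge} (Corollary~\ref{cor:wedge}). On the evidence of examples, Ragnarsson and Tenner suggested that the number of elements of $\D(G)$ with $k$ cycles is independent of the vertex order, and they asked what the number of cycles means for $\Delta(G)$. Corollary~\ref{cor:cycles} settles both points.

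These bases are usually far from economical, so we next ask for a basis involving the fewest cells. The natural candidates are the products of left-normed commutators, which we call commutator spheres. Our main result, Theorem~\ref{thm:main}, determines the exact range in which they are optimal: every induced subgraph of $G$ has a smallest basis made of commutator spheres if and only if $G$ has no even hole, that is, no induced cycle of even length. For chordal graphs, which include complete graphs and the graphs of all finite Coxeter groups, Theorem~\ref{thm:chordal} gives one explicit integral basis that is smallest over every field. For $K_n$ it is exponentially smaller than the derangement basis, and its minimality appears to be new even there.

Two questions remain open. We do not determine smallest bases for graphs with even holes. For non-chordal graphs without even holes we obtain a smallest basis over each field, and the corresponding generation statement over $\Z$, but not a single integral basis that is smallest over all fields.

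\section{Background}

\subsection{Boolean complexes}
Throughout, $G$ is a finite simple graph on a linearly ordered set $V$ of $n\ge1$ vertices, and $G[S]$ is the subgraph induced on $S\subseteq V$. The cells of $\Delta(G)$ are the words on $V$ without repeated letters, taken modulo commutation of non-adjacent letters. Faces are obtained by deleting letters. A word on the letters $S$ orients each edge of $G[S]$ from its earlier to its later end. This identifies the cells on $S$ with the acyclic orientations of $G[S]$ (see \cite{CF,JW}). The sources of the orientation are the letters that can be commuted to the front.

\subsection{Homology and collapsing maps}
Coefficients lie in a nonzero commutative ring $\kk$. We orient each cell by listing its vertices in the order of $V$, regardless of their order in the word. Let $\partial_v$ be the linear map that deletes the letter $v$. The boundary map on cells with vertex set $S$ is then $\sum_{v\in S}\pm\partial_v$, with signs depending only on $S$ and $v$. Hence $\tilde H_{n-1}(\Delta(G))$ consists of the linear combinations $z$ of facets with $\partial_vz=0$ for all $v$. As in \cite{RT2}, these are called \emph{homological cycles}. The \emph{size} $|z|$ is the number of facets with nonzero coefficient in $z$.

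For a spanning subgraph $G'$, the \emph{collapsing map} $\pi_{G'}$ restricts orientations to $G'$. It preserves homological cycles and does not increase size.

Chains are multiplied by concatenation, and a product with a repeated letter is zero. We write
\[
[a,b]=ab-ba,\qquad [a_0,a_1,\dots,a_m]=[[a_0,\dots,a_{m-1}],a_m].
\]
An expression of the second kind in letters $a_0,\dots,a_m$, with $m\ge1$, is a \emph{bracket}. It is annihilated by deleting any one of its letters.

\subsection{The derangement basis}
Permutations are written in standard cycle form: each cycle begins with its least letter, and these letters increase from left to right. Let $e=\{s,t\}$ be an edge with $s<t$. Write $G-e$ for the deletion of $e$, and $G-[e]$ for $G[V\setminus e]$. Write $G/e$ for the simple graph obtained by contracting $e$ to a vertex $x$, which takes the position of $s$ in the order. For a permutation $w$ of the vertices of $G/e$, let $w_{st}$ be the result of replacing $x$ by $st$ in its cycle.

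The set $\D(G)$ of \cite{RT2} is defined recursively. For the graph with no vertices it consists of the empty permutation. It is empty if the largest vertex $t$ is isolated. Otherwise let $s$ be the largest neighbor of $t$, let $e=\{s,t\}$, and set
\begin{equation}\label{eq:D}
\D(G)=\D(G-e)\cup\{w_{st}:w\in\D(G/e)\}\cup\{w\sqcup(st):w\in\D(G-[e])\}.
\end{equation}

For any permutation $w$ of $V$, form a chain $\phi(w)$ as follows. Run through the letters that do not begin a cycle, from largest to smallest. At each one, take the expression $b$ that starts with this letter and the expression $a$ immediately to its left, and replace them by $[a,b]$. Finally multiply the expressions obtained from the cycles. For instance,
\[
\phi((1324)(56))=[[1,3],[2,4]]\,[5,6].
\]
Modulo $2$ this is the map $\phi$ of \cite{RT2}.

\begin{thm}[\cite{RT2}]\label{thm:RT}
The set $\{\phi(w):w\in\D(G)\}$ is a basis for $\tilde H_{n-1}(\Delta(G);\mathbb F_2)$.
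\end{thm}

We will recover this theorem rather than use it.

\section{From arrangements to flags}

In this section we define the boolean complex of an arrangement, and the families of flags that will index bases for its homology.

Fix a nonempty convex open set $\Omega\subseteq\R^d$, a finite set $\A$ of affine hyperplanes meeting $\Omega$, and vectors $u_v\in\R^d$ for $v\in V$. A \emph{chamber} of $\A$ is a component of $\Omega\setminus\bigcup\A$. A \emph{flat} is an intersection of members of $\A$ that meets $\Omega$; this includes $\R^d$. A point of $X\cap\Omega$ is \emph{generic} in the flat $X$ if every member of $\A$ through it contains $X$.

The \emph{support} of a flat is $\supp X=\{v:X+u_v\ne X\}$. We assume that each hyperplane has nonempty support, and put $\A_S=\{H\in\A:\supp H\subseteq S\}$. The support of an intersection is the union of the supports. Therefore
\begin{equation}\label{eq:support}
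\begin{aligned}
\supp X\subseteq S&\iff X\text{ is a flat of }\A_S\\
&\iff\text{every $H\in\A$ containing $X$ lies in }\A_S.
\end{aligned}
\end{equation}

\begin{defn}
The \emph{boolean complex} $\Delta(\A)$ has a simplex of dimension $|S|-1$ for each pair $(S,C)$, where $S\subseteq V$ and $C$ is a chamber of $\A_S$. Its faces are the pairs $(S',C')$ with $S'\subseteq S$ and $C'\supseteq C$. For a simplicial complex $\Sigma$ on $V$, the cells with $S\in\Sigma$ form a subcomplex $\Delta_\Sigma(\A)$.
\end{defn}

\begin{example}\label{ex:graphic}
Take $\Omega=\R^V$, the standard basis vectors $u_v$, and one hyperplane $x_s=x_t$ for each edge of $G$. Then $\Delta(\A)=\Delta(G)$, and $\Delta_\Sigma(\A)$ is the complex $\Gamma/G(\Sigma)$ of \cite{JW}. The other family in \cite{JW}, of words compatible with a partial order $\prec$, arises from the cone $\Omega=\{x:x_s<x_t\text{ for }s\prec t\}$ and all hyperplanes $x_s=x_t$ that meet it.
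\end{example}

The next proof adapts an idea of Lofano and Paolini \cite{LP}, who order chambers by their distance from a generic point.

\begin{prop}\label{prop:shell}
The complex $\Delta(\A)$ is shellable, and so is homotopy equivalent to a wedge of $(n-1)$-spheres.
\end{prop}

\begin{proof}
Shrinking $\Omega$ to the interior of a polytope that still meets every chamber and flat changes nothing. So assume that $\Omega$ is bounded and defined by affine inequalities $\ell_j>0$. Put $f_0=-\sum\log\ell_j$ and $f=f_0+\langle a,\cdot\rangle$. Then $f$ is strictly convex and tends to infinity at the boundary. It has a unique minimum on each nonempty convex set that is closed in $\Omega$.

If the minimum on a flat $X$ occurs at a point $y$ of a smaller flat $Y$, then $a\in-\nabla f_0(y)+X^\perp$. Such vectors $a$ lie in a smooth image of a manifold of dimension $\dim Y+d-\dim X<d$. We may therefore choose $a$ so that the minimum on every flat occurs at a generic point.

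For a chamber $C$ of $\A$, let $q_C$ minimize $f$ on its closure $\overline C$ in $\Omega$. Let $R(C)$ be the union of the supports of the hyperplanes through $q_C$. Order the chambers by increasing $f(q_C)$, breaking ties arbitrarily.

Let $D$ be a chamber of $\A_S$, and let $q$ minimize $f$ on $\overline D$. The hyperplanes of $\A_S$ through $q$ intersect in a flat $X$, which lies in $\overline D$ near $q$. Thus $q$ minimizes $f$ on $X$. By genericity and \eqref{eq:support}, all hyperplanes through $q$ belong to $\A_S$. So $q$ is in the closure of exactly one chamber $C_0\subseteq D$ of $\A$. This is the first chamber in $D$, and $R(C_0)\subseteq S$. Conversely, if $C\subseteq D$ and $R(C)\subseteq S$, then $\overline C$ and $\overline D$ agree near $q_C$. Convexity gives $q_C=q$, and so $C=C_0$.

The faces of the facet $C$ lying in no earlier facet are therefore those whose vertex set contains $R(C)$. This is the shelling condition.
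\end{proof}

A \emph{flag} of length $r$ is a sequence of flats $F=(X_0\supset\dots\supset X_r)$ in which $X_i$ has codimension $i$. We put $\supp F=\supp X_r$. For $H\in\A$, let $\A'=\A\setminus\{H\}$. Let $\A''$ be the arrangement in $H$ formed by those intersections $H\cap H'$, for $H'\in\A'$, that meet $\Omega$. Its chambers are taken in $H\cap\Omega$.

\begin{defn}
The only \emph{flag system} of the empty arrangement consists of the flag of length $0$. A flag system of a nonempty arrangement $\A$ is obtained by choosing any $H\in\A$, any flag system $\F'$ of $\A'$ and any flag system $\F''$ of $\A''$. It consists of the flags of $\F'$, together with the flags of $\F''$ with the ambient space prepended.
\end{defn}

\begin{lem}\label{lem:count}
In any flag system, the number of flags ending at a flat $X$ is $|\mu(X)|$, where $\mu(X)=\mu(\R^d,X)$ is the M\"obius function of the poset of flats.
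\end{lem}

\begin{proof}
Whitney's formula states that $\mu(X)=\sum(-1)^{|\B|}$, summed over all $\B\subseteq\A$ with intersection $X$. Separating the subsets that contain $H$ gives the usual recurrence $\mu_\A(X)=\mu_{\A'}(X)-\mu_{\A''}(X)$, where $\mu$ is zero on non-flats. So $(-1)^{\operatorname{codim}X}\mu(X)$ and the number of flags ending at $X$ satisfy the same recurrence and initial condition.
\end{proof}

\section{From flags to homology}

Let $\Ch(\A)$ be the free $\kk$-module on the chambers of $\A$. For $\B\subseteq\A$, inclusion of chambers defines a surjection $\pi_\B\colon\Ch(\A)\to\Ch(\B)$. The following construction is due to Varchenko and Gelfand \cite{VG}.

\begin{defn}
Given a flag $F=(X_0\supset\dots\supset X_r)$, choose a generic point $p$ of $X_r$, and vectors $y_i$ parallel to $X_{i-1}$ but not to $X_i$. The resulting \emph{flag chain} is
\[
z(F)=\sum_{\epsilon\in\{\pm1\}^r}\epsilon_1\cdots\epsilon_r\,C_\epsilon,
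\]
where $C_\epsilon$ is the chamber containing $p+\sum_i\epsilon_i\delta^{r+1-i}y_i$ for all small $\delta>0$.
\end{defn}

\begin{lem}\label{lem:chain}
The $2^r$ chambers $C_\epsilon$ are well defined and distinct. If $\pi_\B z(F)\ne0$, then $|\B|\ge r$ and $X_r$ is a flat of $\B$.
\end{lem}

\begin{proof}
A hyperplane missing $p$ has all the perturbed points on one side. A hyperplane through $p$ contains $X_i$ but not $X_{i-1}$ for a unique $i$, which we call its level. It is parallel to $y_j$ for $j>i$ and is not parallel to $y_i$. It therefore separates the perturbed points according to the sign $\epsilon_i$. Every level occurs in $\A$, so the chambers are distinct. If $\B$ has no hyperplane of level $i$, then changing $\epsilon_i$ cancels the terms of $\pi_\B z(F)$ in pairs. If it has one of each level, then these $r$ hyperplanes intersect in $X_r$.
\end{proof}

Part (c) below describes the dual of the Varchenko--Gelfand filtration in terms of our bases. For complete graphs, a decomposition like (d) appears in \cite{CLM}.

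\begin{thm}\label{thm:flags}
Let $\F$ be any flag system of $\A$, and choose any flag chain $z(F)$ for each $F\in\F$.
\begin{enumerate}[(a)]
\item For each $S\subseteq V$, the chains $\pi_{\A_S}z(F)$ with $\supp F\subseteq S$ form a basis for $\Ch(\A_S)$, and the remaining ones vanish.
\item The chains $z(F)$ with $\supp F=V$ form a basis for $\tilde H_{n-1}(\Delta(\A))$.
\item The chains $z(F)$ of length at least $r$ form a basis for $\bigcap_{|\B|<r}\ker\pi_\B$.
\item For every simplicial complex $\Sigma$ on $V$,
\[
\tilde H_i(\Delta_\Sigma(\A))\cong\bigoplus_{F\in\F,\ \supp F\in\Sigma}\tilde H_{i-|\supp F|}\big(\operatorname{lk}_\Sigma(\supp F)\big).
\]
\end{enumerate}
\end{thm}

\begin{proof}
We first show, by induction on $|\A|$, that the $z(F)$ form a basis for $\Ch(\A)$. This is clear for the empty arrangement. Otherwise let $H$, $\F'$ and $\F''$ be the choices defining $\F$. The chambers of $\A''$ correspond to the chambers of $\A'$ cut by $H$. This gives an exact sequence
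\[
0\to\Ch(\A'')\xrightarrow{\ \iota\ }\Ch(\A)\xrightarrow{\ \pi_{\A'}\ }\Ch(\A')\to0,
\]
where $\iota$ takes the adjacent chamber on a fixed side of $H$ minus the one on the other side. If $F\in\F'$, then $\pi_{\A'}z(F)$ is a flag chain of $F$ in $\A'$. If $F$ comes from $F''\in\F''$, then $z(F)=\pm\iota z(F'')$ for a flag chain of $F''$. The claim follows.

For (a), the vanishing follows from Lemma~\ref{lem:chain} and \eqref{eq:support}. The other chains therefore span $\Ch(\A_S)$. By Lemma~\ref{lem:count} their number is $\sum_{\supp X\subseteq S}|\mu(X)|$. By \eqref{eq:support}, this is also the cardinality of a flag system of $\A_S$, which is the rank of $\Ch(\A_S)$. So they form a basis.

By (a), the augmented chain complex of $\Delta_\Sigma(\A)$ is a direct sum over $F$. The summand of $F$ has one generator for each $S\in\Sigma$ containing $\supp F$, and has the simplicial boundary map. It is thus isomorphic to the augmented chain complex of the link of $\supp F$, shifted by $|\supp F|$. This proves (d). When $\Sigma$ is the full simplex, the summand is acyclic unless $\supp F=V$, and (b) follows.

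In (c), the listed chains lie in the intersection by Lemma~\ref{lem:chain}. It remains to show that a combination $z$ of the $z(F)$ of length less than $r$ vanishes if it lies in the intersection. We use induction on $|\A|$; the cases $r=0$ and $\A=\emptyset$ are immediate. By induction $\pi_{\A'}z=0$, so the coefficients of the flags in $\F'$ vanish. Hence $z=\iota z''$, where $z''$ involves only flags of $\F''$ of length less than $r-1$. Any $\B''\subseteq\A''$ with $|\B''|<r-1$ is the restriction to $H$ of some $\B\ni H$ with $|\B|<r$. Then $\iota\pi_{\B''}z''=\pi_\B z=0$, so $\pi_{\B''}z''=0$. By induction $z''=0$.
\end{proof}

\section{The integral derangement bases}

We now return to graphs and apply Theorem~\ref{thm:flags} to two flag systems. The first gives $\D(G)$, and the second gives the following set.

\begin{defn}
Let $t$ be a letter that does not begin its cycle in a permutation $w$. Let $L_w(t)$ be the set of letters met on reading leftwards from $t$, up to and including the first one smaller than $t$. Let $\E(G)$ be the set of derangements $w$ of $V$ in which each such $t$ has a neighbor in $L_w(t)$. Let $\psi(w)$ be the product obtained from $w$ by replacing each cycle $(a_0\cdots a_m)$ by $[a_0,\dots,a_m]$, and each fixed point by the letter itself.
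\end{defn}

For the path with edges $\{1,3\}$ and $\{2,3\}$, for example, $\D(G)=\{(123)\}$ and $\E(G)=\{(132)\}$.

\begin{thm}\label{thm:integral}
Each of the sets $\{\phi(w):w\in\D(G)\}$ and $\{\psi(w):w\in\E(G)\}$ is a basis for $\tilde H_{n-1}(\Delta(G))$ over every ring $\kk$, and in particular over $\Z$.
\end{thm}

\begin{proof}
Use the arrangement of Example~\ref{ex:graphic}. Deletion and restriction correspond to $G-e$ and $G/e$. A flat is a partition of $V$ into connected blocks, and its support is the union of the blocks that are not singletons. A flag is a sequence of merges of adjacent blocks. Take $y_i$ to be the indicator vector of one of the blocks in the $i$th merge, and let $p$ order the final blocks by their least letters. Up to sign, the flag chain is then obtained by forming a commutator at each merge and multiplying the results.

Let $\hat\D(G)$ be the set of permutations of $V$ whose restriction to their set $S$ of moved points lies in $\D(G[S])$. Define $\hat\E(G)$ in the same way. For an edgeless graph, both sets contain only the identity. Otherwise we claim that, for a suitable edge $e=\{s,t\}$,
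\begin{equation}\label{eq:hat}
\hat\D(G)=\hat\D(G-e)\cup\{w_{st}:w\in\hat\D(G/e)\},
\end{equation}
and that $\hat\E$ satisfies the same recursion for its own choice of $e$.

For $\hat\D$, let $t$ be the largest non-isolated vertex and $s$ its largest neighbor. Compare the two sides for each set $S$ of moved points. If $S$ contains a vertex larger than $t$, both sides are empty. If $e\not\subseteq S$, then $G[S]=(G-e)[S]$. In the remaining case the claim is \eqref{eq:D} for $G[S]$, whose third set accounts for the permutations $w$ fixing $x$.

For $\hat\E$, let $s$ be the smallest non-isolated vertex and $t$ its largest neighbor. The permutations concerned fix all vertices smaller than $s$, so $s$ begins its cycle. Suppose first that $w(s)\ne t$. The edge $e$ can matter only if $s\in L_w(t)$. In that case $w(s)>t$, and the condition at the letter $w(s)$ fails in both $G$ and $G-e$. So $w\in\hat\E(G)$ exactly when $w\in\hat\E(G-e)$.

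Next consider a permutation of the form $w_{st}$. Its condition at $t$ holds in $G$ and fails in $G-e$. For any other letter $a$, the set $L_{w_{st}}(a)$ is obtained from $L_w(a)$ by replacing $x$, if present, by $s,t$ when $a<t$ and by $t$ when $a>t$. In the latter case $a$ is not adjacent to $s$. Hence $w_{st}\in\hat\E(G)$ exactly when $w\in\hat\E(G/e)$. This proves the claim.

Let $F_w$ be the sequence of merges performed in forming $\phi(w)$, or in forming $\psi(w)$ from left to right. By the choice of $e$, the sequence $F_{w_{st}}$ is the merge of $s$ and $t$ followed by $F_w$. By \eqref{eq:hat} and induction, $w\mapsto F_w$ is a bijection onto a flag system. The final blocks of $F_w$ are the cycles of $w$, so $\supp F_w=V$ exactly when $w$ is a derangement. Now apply Theorem~\ref{thm:flags}(b).
\end{proof}

Write $c(w)$ for the number of cycles of $w$, and $\chi_G$ for the chromatic polynomial.

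\begin{cor}\label{cor:cycles}
The chains $\phi(w)$ with $w\in\D(G)$ and $c(w)\le k$ form a basis for the homological cycles that collapse to zero on every spanning subgraph with fewer than $n-k$ edges. Moreover,
\[
\sum_{w\in\D(G)}q^{c(w)}=(-1)^n\sum_{S\subseteq V}q^{\,n-|S|}\chi_{G[S]}(-q).
\]
In particular, neither this submodule nor this polynomial depends on the ordering of $V$. The same holds for $\psi$ and $\E(G)$.
\end{cor}

\begin{proof}
The flag $F_w$ has length $n-c(w)$, so the first statement follows from parts (b) and (c) of Theorem~\ref{thm:flags}. Since $\chi_G(q)=\sum_X\mu(X)q^{\dim X}$, Lemma~\ref{lem:count} gives $\sum_{w\in\hat\D(G)}q^{c(w)}=(-1)^n\chi_G(-q)$. Inclusion--exclusion over the fixed points gives the formula.
\end{proof}

It is stated in \cite{RT2} that the cells of a basis element close up to a homotopy sphere. This needs to be amended.

\begin{example}
In $\Delta(K_3)$ we have $\phi((123))=123-132-231+321$. The closure of these four triangles has six edges and three vertices, so its Euler characteristic is $1$. The three nonzero classes modulo $2$ differ only by relabeling. Thus no subcomplex of $\Delta(K_3)$ is homeomorphic to a $2$-sphere.
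\end{example}

We can, however, find maps of spheres that are injective on facets.

\begin{defn}
A \emph{commutator sphere} is a product of brackets that uses each vertex once, in which every letter not beginning a bracket is adjacent to an earlier letter of that bracket.
\end{defn}

If the adjacency condition fails, the product is zero. A commutator sphere with $k$ brackets is a flag chain, so it has size $2^{n-k}$. Each $\psi(w)$ with $w\in\E(G)$ is a commutator sphere.

Given a commutator sphere $z$, form a join $S_z\cong S^{n-1}$ as follows. For each bracket $[a_0,\dots,a_m]$, take the circle with edges $a_0a_1$ and $a_1a_0$, and a $0$-sphere $\{a_i^{\rm left},a_i^{\rm right}\}$ for each $i\ge2$. A cell of $S_z$ specifies, for each bracket, a possibly empty word in $a_0,a_1$ and a side for some of the other letters. Attach those letters on the specified sides in order of increasing $i$, and concatenate the resulting words. This commutes with deleting letters, so it defines a cellular map $S_z\to|\Delta(G)|$. The map sends the facets of $S_z$ bijectively to the terms of $z$, and sends a fundamental class to $z$.

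\begin{cor}\label{cor:wedge}
Choose base points lying over a common vertex of $\Delta(G)$. Then these maps give a homotopy equivalence $\bigvee_{w\in\E(G)}S_{\psi(w)}\to|\Delta(G)|$.
\end{cor}

\begin{proof}
For $n\ge3$ both spaces are simply connected, and the map is an isomorphism in integral homology, by Proposition~\ref{prop:shell} and Theorem~\ref{thm:integral}. Whitehead's theorem applies. For $n\le2$, either $G=K_2$ and the map is the identity, or $\Delta(G)$ is a simplex and $\E(G)$ is empty.
\end{proof}

\section{Smallest bases}

Over a field, call a basis for $\tilde H_{n-1}(\Delta(G))$ \emph{smallest} if the sum of the sizes of its elements is as small as possible. This is equivalent to the following condition:
\begin{equation}\label{eq:greedy}
\text{each homological cycle $z$ involves only basis elements of size $\le|z|$.}
\end{equation}
Indeed, if \eqref{eq:greedy} fails, we can exchange a larger basis element for $z$. If it holds, then for every $N$ the basis has at least as many elements of size at most $N$ as any other basis.

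\begin{thm}\label{thm:main}
Over any field, the following are equivalent.
\begin{enumerate}[(a)]
\item The graph $G$ has no even hole.
\item For each induced subgraph of $G$, every homological cycle $z$ is a linear combination of commutator spheres of size at most $|z|$.
\item Each induced subgraph of $G$ has a smallest basis consisting of commutator spheres.
\item Each induced subgraph of $G$ has a smallest basis in which all sizes are powers of two.
\end{enumerate}
Moreover, (a) implies (b) over every ring $\kk$.
\end{thm}

The proof occupies the rest of this section. We show that a small homological cycle vanishes under many collapsing maps. In the absence of even holes, this forces it into a high power of the commutator ideal.

\subsection{Lower bounds on size}
The next proof is the halving argument familiar from Reed--Muller codes; see \cite{MaW} for its use with permutations.

\begin{lem}\label{lem:halving}
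If $z$ is a nonzero homological cycle, then some set of at most $\log_2|z|$ edges covers $V$.
\end{lem}

\begin{proof}
Begin with the set of orientations occurring in $z$. While more than one remains, choose any edge on which they disagree, divide them according to that edge, and keep a part of at most half the size. At most $\log_2|z|$ edges are chosen, and they single out one term of $z$. So $z$ does not collapse to zero on the spanning subgraph that they form. If they missed a vertex $v$, this collapse would be determined by $\partial_vz$, and would vanish.
\end{proof}

For $U\subseteq V$, let $G^U$ be the spanning subgraph formed by the edges that meet $U$.

\begin{cor}\label{cor:size}
If $z$ is a homological cycle with $\pi_{G^U}z\ne0$, then $|z|\ge2^{n-|U|}$. If $G$ has no isolated vertex and has matching number $\nu$, then the least size of a nonzero homological cycle is $2^{n-\nu}$.
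\end{cor}

\begin{proof}
For the first statement, apply Lemma~\ref{lem:halving} in $G^U$, where $V\setminus U$ is independent. For the second, Gallai's identity says that a minimum edge cover has $n-\nu$ edges. Such a cover is a spanning forest of $\nu$ stars, and so yields a commutator sphere with $\nu$ brackets.
\end{proof}

\subsection{Powers of the commutator ideal}
Let $J^k$ be the span of the products of letters and at least $k$ brackets that use each vertex once. The following argument goes back to Specht \cite{Sp}.

\begin{lem}\label{lem:specht}
A homological cycle $z\in J^k$ is a linear combination of commutator spheres with at least $k$ brackets.
\end{lem}

\begin{proof}
Apply the identity $ba=ab+[b,a]$ whenever a letter $a$ follows a factor $b$ that is a bracket or a larger letter. The second term has fewer factors and no fewer brackets. The process ends with an expression $z=\sum_Sm_Sy_S$, where $m_S$ is the increasing word on $S$, and $y_S$ is a combination of products of at least $k$ brackets on $V\setminus S$. Take $S$ maximal with $y_S\ne0$. Deleting all letters of $S$ sends $z$ to $y_S$. Since $z$ is a homological cycle, $S$ must be empty.
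\end{proof}

\subsection{Marked words}
A \emph{marked word} is a word without repeated letters in which some letters carry a prime. Two letters commute if they are non-adjacent in $G$, or if both are unmarked. Thus a marked word with letters $S$ and marks $U$ is an acyclic orientation of $G[S]^U$. For a marked word $\omega$ and an acyclic orientation $O$ of $G$, let $\mathbf 1_\omega(O)$ be $1$ if $O$ extends $\omega$, and $0$ otherwise.

\begin{defn}
A \emph{slide} replaces a marked word $a'b\,\omega$ by $b'a\,\omega$, where $a$ and $b$ are adjacent. An equivalence class under slides is \emph{live} if none of its members has an unmarked source.
\end{defn}

Slides preserve the set of letters and the number of marks. The empty word forms a live class by itself.

Even holes enter only through the next lemma, which is due to Kami\'nski, Medvedev and Milani\v c \cite{KMM}. We include the short proof.

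\begin{lem}\label{lem:exchange}
In a graph with no even hole, any two independent sets of equal size are connected by a sequence of independent sets, each obtained from the last by exchanging one vertex.
\end{lem}

\begin{proof}
Let $\rho\ne\sigma$ be the two sets. Their symmetric difference induces a bipartite graph with no even hole, which is a forest. Counting its edges shows that some $b\in\sigma\setminus\rho$ has at most one neighbor in $\rho$. Put $b$ in place of that neighbor, or of any element of $\rho\setminus\sigma$ if there is none. Then repeat.
\end{proof}

\begin{lem}\label{lem:live}
Suppose that $G$ has no even hole. Let $\C$ be a live class of nonempty words with $j$ marks. Then $\sum_{\omega\in\C}\mathbf 1_\omega$ is an integer combination of functions $\mathbf 1_\omega$ for words $\omega$ with fewer than $j$ marks.
\end{lem}

\begin{proof}
Passing to an induced subgraph, we may assume that the words of $\C$ use all of $V$. Pick one of them. Let $\sigma$ be its set of sources, all of which are marked, and let $U_0$ be its set of other marked letters. Let $\tau$ be its restriction to $G^{U_0}$, and let $Y$ be the set of sources of $\tau$. Then $\sigma\subseteq Y$ and $Y\cap U_0=\emptyset$.

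For each set $\rho\subseteq Y$ that is independent in $G$, extend $\tau$ by directing all edges at $\rho$ away from $\rho$. The result is acyclic, so it is a marked word $\omega_\rho$ with marks $U_0\cup\rho$. The word we picked is $\omega_\sigma$. The unmarked sources of $\omega_\rho$ are the vertices of $Y\setminus\rho$ with no neighbor in $\rho$. So if $\omega_\rho\in\C$, then $\rho$ is a maximal independent set in $G[Y]$.

For adjacent $a$ and $b$, the word $\omega_\rho$ can begin with $a'b$ exactly when $a\in\rho$, $b\in Y\setminus\rho$, and $a$ is the only neighbor of $b$ in $\rho$. The slide makes $b$ a source, and changes the direction of no edge at $U_0\cup(\rho\setminus\{a\})$. Its result is therefore $\omega_{\rho-a+b}$. In particular, all members of $\C$ have the form $\omega_\rho$ with $|\rho|=|\sigma|$.

Now suppose that $\omega_\rho\in\C$ and that $\rho-a+b\subseteq Y$ is independent. Since $\rho$ is maximal, $b$ is adjacent to $a$, and so this exchange is a slide. Lemma~\ref{lem:exchange}, applied to $G[Y]$, shows that $\C$ contains $\omega_\rho$ for \emph{every} independent $\rho\subseteq Y$ with $|\rho|=|\sigma|$. All these sets are then maximal, so $G[Y]$ has no larger independent set.

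Finally, $O$ extends $\omega_\rho$ exactly when $O$ extends $\tau$ and $\rho$ consists of sources of $O$. If $O$ extends $\tau$, its sources form a nonempty independent subset of $Y$. Summing over the independent sets $\rho\subseteq Y$, we get
\[
\sum_\rho(-1)^{|\rho|}\mathbf 1_{\omega_\rho}=0.
\]
The terms with $|\rho|=|\sigma|$ add up to $\pm\sum_{\omega\in\C}\mathbf 1_\omega$, and all other terms have fewer marks.
\end{proof}

The next proof combines a Magnus-type expansion with an argument modeled on the Milnor--Moore treatment of Hopf subalgebras \cite{MM}.

\begin{prop}\label{prop:power}
Suppose that $G$ has no even hole. If $z$ is a linear combination of facets with $\pi_{G^U}z=0$ whenever $|U|<k$, then $z\in J^k$.
\end{prop}

\begin{proof}
Let $Q$ be the free $\kk$-module on marked words, with the concatenation product. Let $P$ be its unital subalgebra generated by the unmarked letters and the elements
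\[
\theta_{ab}=[a',b]+[a,b']\qquad(a,b\text{ adjacent}).
\]
Let $I$ be the right ideal of $Q$ with these same generators. Modulo words beginning with an unmarked letter, $\theta_{ab}\,\omega$ equals $a'b\,\omega-b'a\,\omega$. Hence $Q/I$ is free on the live classes. Choose a representative $\omega_\C$ of each live class. Induction on the number of letters gives $Q=\sum_\C P\omega_\C$.

The rule $a\mapsto a+a'$ defines a multiplicative map $\eta$ from chains to $Q$. The part of $\eta(z)$ with marks $U$ is $\pi_{G^U}z$. So $\eta(z)$ has no terms with fewer than $k$ marks. Let $\xi$ be its part with exactly $k$ marks. We claim that $\xi\in P$.

Write $\xi=\sum_\C p_\C\omega_\C$ with $p_\C\in P$, where each $p_\C\omega_\C$ uses all letters and has $k$ marks. Among the classes with $p_\C\ne0$, choose $\C$ whose set of letters $S$ is maximal. Suppose that $S\neq\emptyset$, and let $j$ be the number of marks in $\C$. Define a linear map $T$ on $Q$ by sending $\omega$ to its restriction $\omega|_{V\setminus S}$ if $\omega|_S\in\C$, and to zero otherwise. We compute $T\xi$ in two ways.

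The map $\omega\mapsto\omega|_S\otimes\omega|_{V\setminus S}$ is multiplicative. It sends a generator $g$ of $P$ to $g\otimes1$ if the letters of $g$ lie in $S$, to $1\otimes g$ if they lie outside $S$, and to zero otherwise. So if a product $p$ of generators involves a letter of $S$, then $p\,\omega$ is sent into $I\otimes Q$, and $T(p\,\omega)=0$. Thus only classes whose letters include $S$ contribute to $T\xi$. By maximality their letters are exactly $S$, and we find that $T\xi=p_\C\ne0$.

On the other hand, write $z=\sum_Oz_O\,O$, and let $\omega_0$ be a word on $V\setminus S$ with $k-j$ marks. Its coefficient in $T\xi$ is
\[
\sum_Oz_O\,\mathbf 1_{\omega_0}(O)\sum_{\omega\in\C}\mathbf 1_\omega(O).
\]
By Lemma~\ref{lem:live}, the function multiplying $z_O$ is a combination of functions that each depend only on the restriction of $O$ to some $G^U$ with $|U|<k$. The coefficient therefore vanishes, so $T\xi=0$. This contradiction proves the claim.

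It follows that $\xi$ is a combination of products of unmarked letters and $k$ elements $\theta_{ab}$. Replacing each $\theta_{ab}$ by $[a,b]$ gives a chain $y\in J^k$. Since $\eta([a,b])=\theta_{ab}+[a',b']$, all terms of $\eta(y)-\xi$ have more than $k$ marks. Thus $z-y$ satisfies the hypothesis for $k+1$. When $k>n$, the hypothesis with $U=V$ says that $z=0$. The result follows by downward induction on $k$.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:main}}
Assume (a), over any ring. The hypothesis passes to induced subgraphs, so it suffices to prove (b) for $G$. Let $z$ be a homological cycle with $2^r\le|z|<2^{r+1}$, and put $k=\max(n-r,0)$. Corollary~\ref{cor:size} gives $\pi_{G^U}z=0$ whenever $|U|<k$. By Proposition~\ref{prop:power} and Lemma~\ref{lem:specht}, $z$ is a combination of commutator spheres with at least $k$ brackets. Each of these has size at most $2^{n-k}\le2^r\le|z|$, which proves (b).

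Now work over a field. Given (b), run through the commutator spheres in order of increasing size, keeping each one that is independent of those already kept. The result is a basis satisfying \eqref{eq:greedy}, so (c) holds. Clearly (c) implies (d).

It remains to show that (d) fails for the cycle graph on $2m$ vertices, where $m\ge2$. Let $M_1$ and $M_2$ be its perfect matchings. Fix one of its two cyclic orientations, and let $O^B$ be obtained from it by reversing the edges in $B$. Consider
\[
z=\sum_{B\subseteq M_1}(-1)^{|B|}O^B-\sum_{B\subseteq M_2}(-1)^{|B|}O^B.
\]
Deleting a vertex annihilates each of the two sums. The terms with $B=\emptyset$ cancel, and the others are distinct and acyclic. So $z$ is a homological cycle of size $2^{m+1}-2$. By \eqref{eq:greedy} and Lemma~\ref{lem:halving}, every smallest basis has an element $b$ that contains $O^{M_1}$ and satisfies $2^m\le|b|<2^{m+1}$.

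Suppose that $|b|=2^m$, and let $Z$ be the set of orientations in $b$. However the procedure of Lemma~\ref{lem:halving} is carried out, it must choose at least $m$ edges. So it divides exactly in half at every step, and it chooses a perfect matching. Take an edge $e\in M_i$ that is not constant on $Z$. Each edge of the other matching is constant on both halves determined by $e$, since otherwise it could be chosen second. Let $Z^+$ be one of these halves, and take $e'\in M_i$ not constant on $Z^+$. The other matching is likewise constant on both halves of $Z$ determined by $e'$, and both of them meet $Z^+$. It is therefore constant on all of $Z$.

Counting now shows that $Z$ consists of all orientations that agree with $O^{M_1}$ outside $M_i$. For either value of $i$, one of these is cyclic, which is impossible. So $|b|$ is not a power of two. \qed

\section{Examples}

We now make Theorem~\ref{thm:main} explicit for chordal graphs, compare sizes for complete graphs, and apply Theorem~\ref{thm:flags} to reflection groups.

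\subsection{Chordal graphs}
Let $G$ be chordal. Give $V$ a perfect elimination order, so that the larger neighbors of each vertex form a clique.

\begin{defn}
A \emph{star} is a pair $(B,c)$ with $c\in B\subseteq V$, where $c\ne\min B$ and $c$ is adjacent to all other elements $b_1<\dots<b_m$ of $B$. Its bracket is $[c,b_1,\dots,b_m]$. Two disjoint stars $(B,c)$ and $(B',c')$ with $\min B<\min B'$ are \emph{linked} if $c$ has a neighbor in $B'$. A \emph{heap} $h$ is a partition of $V$ into stars, together with an acyclic orientation of the graph of linked pairs. Let $z_h$ be the product of its brackets, in any chosen order compatible with this orientation.
\end{defn}

\begin{thm}\label{thm:chordal}
For a chordal graph, the commutator spheres $z_h$ form a basis for $\tilde H_{n-1}(\Delta(G);\Z)$. Over every field they form a smallest basis.
\end{thm}

\begin{proof}
We first count the heaps. Let $a(\Gamma)$ be the number of acyclic orientations of a graph $\Gamma$. Attach to its vertices commuting elements $y_i$ with $y_i^2=0$. The Cartier--Foata identity \cite{CF} states that
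\[
\sum_Ta(\Gamma[T])\,y^T=\Big(\sum_{I\text{ independent}}(-1)^{|I|}y^I\Big)^{-1},\qquad y^T=\prod_{i\in T}y_i.
\]
Taking Euler characteristics in \eqref{eq:wedge} gives $\beta(G)=\sum_S(-1)^{n-|S|}a(G[S])$. So, in commuting variables with $x_v^2=0$, the number $\beta(G)$ is the coefficient of $x^V$ in the inverse of
\[
\prod_v(1+x_v)\sum_{I\text{ independent}}(-1)^{|I|}x^I=\sum_Si(S)\,x^S.
\]
Here $i(S)$ is the sum of $(-1)^{|I|}$ over the independent sets $I\subseteq S$.

Write $N[v]$ for the closed neighborhood of $v$. If $v=\min S$, then $S\cap N[v]$ is a clique. Sorting independent sets by their intersection with this clique gives
\[
i(S)=i(S\setminus N[v])-\sum_{c\in S\cap N[v]}i(S\setminus N[c])=-\sum_{c\in S\cap N[v],\ c\ne v}i(S\setminus N[c]).
\]
By iteration, $i(S)$ is the sum of $(-1)^k$ over the partitions of $S$ into $k$ pairwise unlinked stars. Apply the Cartier--Foata identity again, this time to the graph of linked stars with $y_{(B,c)}=x^B$. It shows that there are $\beta(G)$ heaps.

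Let $h$ have stars $(B_1,c_1),\dots,(B_k,c_k)$, listed with increasing minima. Let $G_h$ be the spanning subgraph formed by the edges from $c_i$ to $B_i\cup\dots\cup B_k$, for all $i$. Let $f_h(z)$ be the coefficient in $\pi_{G_h}z$ of the word obtained by writing out the letters of $z_h$ in order. Since $z_h$ is a commutator sphere for $G_h$, we have $f_h(z_h)=1$.

Suppose that $f_h(z_{h'})\ne0$, where $h'$ has stars $(B_i',c_i')$, and suppose that the first $i-1$ stars of $h$ and $h'$ agree. Then $\min B_i=\min B_i'$. Within $B_i\cup\dots\cup B_k$, the only $G_h$-neighbor of a vertex of $B_i\setminus\{c_i\}$ is $c_i$. No bracket of $z_{h'}$ collapses to zero on $G_h$, so we get first $c_i'=c_i$, and then $B_i\subseteq B_i'$. If all the stars agree, then the edges of $G_h$ between blocks determine the orientation of the linked pairs, and $h'=h$. Otherwise $(|B_1'|,|B_2'|,\dots)$ is lexicographically larger than $(|B_1|,|B_2|,\dots)$.

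The matrix $(f_h(z_{h'}))$ is therefore unitriangular. So the $z_h$ span a direct summand of rank $\beta(G)$ in the integral homology, which is free of that rank. They form a basis over $\Z$, and hence over every field.

Finally, let $z$ be a nonzero combination of the $z_h$, and let $k$ be the least number of stars in a heap that occurs. If $h$ has $k$ stars, with set of centers $U$, then $G_h\subseteq G^U$. A product of more than $k$ brackets has a bracket avoiding $U$, so $f_h$ annihilates it. By unitriangularity, $f_h(z)\ne0$ for some $h$ with $k$ stars. Then $\pi_{G^U}z\ne0$, and Corollary~\ref{cor:size} gives $|z|\ge2^{n-k}$. This is \eqref{eq:greedy}.
\end{proof}

\subsection{Complete graphs}
In $K_n$ all disjoint stars are linked. The $z_h$ are thus the products, in any order, of brackets $[a_0,\dots,a_m]$ with $a_0>a_1<a_2<\dots<a_m$. These products are familiar from the theory of polynomial identities (see \cite{Dr}), and Theorem~\ref{thm:chordal} adds that no basis is smaller.

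\begin{cor}
Let $s_n$ be the total size of a smallest basis for the homology of the complex of injective words on $n$ letters. Then, over any field,
\[
1+\sum_{n\ge2}s_n\frac{x^n}{n!}=\frac{2}{1+(1-2x)e^{2x}}.
\]
\end{cor}

\begin{proof}
A set of $m$ letters carries $m-1$ stars, each with a bracket of size $2^{m-1}$. So the left side is the reciprocal of $1-\sum_{m\ge2}(m-1)2^{m-1}x^m/m!$.
\end{proof}

The smallest pole of this function shows that $s_n$ has order $n!\,(1.564\ldots)^n$. In the derangement basis, the $n$-cycles alone contribute $(n-1)!\,2^{n-1}$. The first few total sizes are as follows.
\[
\begin{array}{l|cccc}
n&2&3&4&5\\ \hline
\text{derangement basis}&2&8&60&544\\
\text{smallest basis}&2&8&48&384
\end{array}
\]

\subsection{Reflection groups}
Let $\A$ be the arrangement of a finite real reflection group $W$, with $\Omega=\R^d$. Choose vectors $u_v$ so that every reflection moves at least one of them.

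\begin{cor}
The complex $\Delta(\A)$ is homotopy equivalent to a wedge of $(n-1)$-spheres, one for each element of $W$ that fixes none of the vectors $u_v$.
\end{cor}

\begin{proof}
The fixed space of an element of $W$ is a flat, and exactly $|\mu(X)|$ elements have fixed space $X$ \cite{OS}. Such an element fixes no $u_v$ precisely when $\supp X=V$. Apply Proposition~\ref{prop:shell}, Lemma~\ref{lem:count} and Theorem~\ref{thm:flags}(b).
\end{proof}

For the symmetric group and the standard basis vectors, this is the derangement count for $\Delta(K_n)$.

\begin{thebibliography}{99}

\bibitem{BW} A.~Bj\"orner and M.~Wachs, On lexicographically shellable posets, \emph{Trans. Amer. Math. Soc.} \textbf{277} (1983).

\bibitem{CF} P.~Cartier and D.~Foata, \emph{Probl\`emes combinatoires de commutation et r\'earrangements}, Lecture Notes in Math. 85, Springer, 1969.

\bibitem{CLM} W.~Chach\'olski, R.~Levi and R.~Meshulam, On the topology of complexes of injective words, \emph{J. Appl. Comput. Topol.} \textbf{4} (2020).

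\bibitem{DPW} G.~Dorpalen-Barry, N.~Proudfoot and J.~Wang, Equivariant cohomology and conditional oriented matroids, arXiv:2208.04855.

\bibitem{Dr} V.~Drensky, \emph{Free Algebras and PI-Algebras}, Springer, 2000.

\bibitem{EHH} S.~Elizalde, P.~Hanlon and P.~Hersh, Complexes of pattern-avoiding injective words, arXiv:2610.07303.

\bibitem{Fa} F.~D.~Farmer, Cellular homology for posets, \emph{Math. Japon.} \textbf{23} (1978/79).

\bibitem{HH} P.~Hanlon and P.~Hersh, A Hodge decomposition for the complex of injective words, \emph{Pacific J. Math.} \textbf{214} (2004).

\bibitem{JW} J.~Jonsson and V.~Welker, Complexes of injective words and their commutation classes, \emph{Pacific J. Math.} \textbf{243} (2009).

\bibitem{KMM} M.~Kami\'nski, P.~Medvedev and M.~Milani\v c, Complexity of independent set reconfigurability problems, \emph{Theoret. Comput. Sci.} \textbf{439} (2012).

\bibitem{LP} D.~Lofano and G.~Paolini, Euclidean matchings and minimality of hyperplane arrangements, \emph{Discrete Math.} \textbf{344} (2021).

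\bibitem{MaW} C.~Mao and Y.~Wu, Learning mixtures of permutations: groups of pairwise comparisons and combinatorial method of moments, \emph{Ann. Statist.} \textbf{50} (2022).

\bibitem{MW} J.~Miller and J.~C.~H.~Wilson, Higher-order representation stability and ordered configuration spaces of manifolds, \emph{Geom. Topol.} \textbf{23} (2019).

\bibitem{MM} J.~Milnor and J.~Moore, On the structure of Hopf algebras, \emph{Ann. of Math.} \textbf{81} (1965).

\bibitem{OS} P.~Orlik and L.~Solomon, Unitary reflection groups and cohomology, \emph{Invent. Math.} \textbf{59} (1980).

\bibitem{RT1} K.~Ragnarsson and B.~E.~Tenner, Homotopy type of the boolean complex of a Coxeter system, \emph{Adv. Math.} \textbf{222} (2009).

\bibitem{RT2} K.~Ragnarsson and B.~E.~Tenner, Homology of the boolean complex, \emph{J. Algebraic Combin.} \textbf{34} (2011); arXiv:1005.4411.

\bibitem{Sp} W.~Specht, Gesetze in Ringen. I, \emph{Math. Z.} \textbf{52} (1950).

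\bibitem{VG} A.~N.~Varchenko and I.~M.~Gelfand, Heaviside functions of a configuration of hyperplanes, \emph{Funct. Anal. Appl.} \textbf{21} (1987).

\end{thebibliography}

\end{document}
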